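\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\def\CC{{\mathbb C}}
\def\KK{{\mathbb K}}
\def\PP{{\mathbb P}}
\def\0{{\mathbf 0}}
\def\s{{\mathbf s}}
\def\x{{\mathbf x}}
\def\Ocal{{\mathcal O}}
\def\Kbar{{\bar K}}
\def\kbar{{\bar k}}
\def\GL{\mathrm{GL}}
\def\ord{\mathrm{ord}}
\def\Res{\mathrm{Res}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Isotriviality and B\'ezout's theorem]{A short proof of the isotriviality criterion for endomorphisms of $\PP^N$ over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{37P05, 14G99, 14H05}

\begin{abstract}
Petsche, Szpiro, and Tepper proved that an endomorphism of $\PP^N$ over the function field of a complete nonsingular curve is isotrivial exactly when it has potential good reduction everywhere. We give a short proof, valid over every constant field and in every degree, which needs no invariant theory, no transfinite diameter, and no information about preperiodic points. The main step is to count the solutions of one equation $\Phi(\x)-\x=\s$ in two ways by B\'ezout's theorem, where $\Phi$ is a homogeneous lift of the endomorphism.
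\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$, a complete nonsingular curve $C$ over $k$, and a morphism $\varphi:\PP^N_K\to\PP^N_K$ over the function field $K=k(C)$. One calls $\varphi$ {\em isotrivial} if, after a finite extension $K'/K$ and a change of coordinates over $K'$, it can be written with coefficients that are algebraic over $k$.

Isotrivial maps are the exceptions to the basic finiteness theorems of dynamics over function fields. For instance, under a non-isotrivial endomorphism of $\PP^1_K$ of degree at least two, every point of canonical height zero is preperiodic. This is due to Benedetto \cite{Benedetto} for polynomials and to Baker \cite{Baker} in general, and both authors depend on being able to recognize isotriviality one place at a time.

The places of $K$ are the closed points $v$ of $C$, and we write $\Ocal_v$ for the local ring at $v$. The morphism $\varphi$ has {\em good reduction} at $v$ if, in suitable coordinates over $K$, it is the generic fiber of an endomorphism of $\PP^N_{\Ocal_v}$. It has {\em potential good reduction} at $v$ if this becomes true at some place above $v$ of some finite extension of $K$. The following theorem was proved by Baker (\cite{Baker}, Thm.~1.9) for maps of $\PP^1$ of degree at least two, and by Petsche-Szpiro-Tepper (\cite{PST}, Thm.~1) in general.

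\begin{thm}\label{MainTheorem}
For a morphism $\varphi:\PP^N_K\to\PP^N_K$ over $K=k(C)$, isotriviality is equivalent to potential good reduction at every place of $K$.
\end{thm}

The substance of the theorem is that potential good reduction everywhere forces isotriviality when $\varphi$ is given by forms of degree $d\geq2$. Two proofs appear in \cite{PST}. One maps $C$ to an affine moduli space, which is constructed by geometric invariant theory; Amerik \cite{Amerik} had used this method for projective bundles over $\CC$. The other develops a homogeneous transfinite diameter and applies it to non-archimedean filled Julia sets. Both invoke Fakhruddin's theorem \cite{Fakhruddin} that the preperiodic points are Zariski-dense. Levy \cite{Levy} later constructed the moduli space from the Hilbert-Mumford criterion, which frees the first proof from the density theorem, though not from invariant theory. Bhatnagar-Levy \cite{BhatnagarLevy} carried the moduli argument over to certain other projective varieties.

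The proof given here rests on B\'ezout's theorem and the defining properties of the resultant. Lift $\varphi$ to a homogeneous map $\Phi$ of $\Kbar^{N+1}$. At each place, good reduction provides a norm for which $\|\Phi(\x)\|=\|\x\|^d$. The vectors having norm at most one at all places form a vector space $S$ over the constants, and the ultrametric inequality shows that
\begin{equation*}
\Phi(\x)-\x\in S \quad\Longrightarrow\quad \x\in S.
\end{equation*}
For a general $\s\in S$, the equation $\Phi(\x)-\x=\s$ has $d^{N+1}$ distinct solutions. All of them lie in the $\Kbar$-span of $S$, where there is room for only $d^r$ solutions, $r$ being the dimension of the span. So $S$ contains a basis of $\Kbar^{N+1}$, and the resultant shows that $\Phi$ has constant coefficients in this basis.

The closest earlier arguments are those of \cite{Baker}, \S4 and \cite{PST}, \S4. From them we take the plan of choosing a basis whose members have bounded orbits at all places, and our last step is theirs with the transfinite diameter removed. The case $d=1$ also follows \cite{PST}. What we believe to be new is the way the basis is found (Proposition~\ref{SpanProp}). It has two classical antecedents. When $\Phi$ is a Frobenius map, $\Phi(\x)-\x$ is the Artin-Schreier or Lang map \cite{Lang}, and the fixed vectors of a Frobenius-semilinear map are what trivialize a vector bundle in the theorem of Lange-Stuhler \cite{LangeStuhler}. Also, comparing the degree of a map with the degree of its restriction is the usual way to see that a totally invariant proper subvariety lies in the critical locus; see for example \cite{BriendDuval}.

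In \S\ref{PrelimSect} we fix notation and dispose of the easy cases. The argument just sketched is carried out in \S\ref{ProofSect}.

\section{Preliminaries}\label{PrelimSect}

\subsection{Homogeneous maps, the resultant, and B\'ezout's theorem}\label{ClassicalSect}

Let $F$ be a field. A {\em homogeneous map} of degree $d\geq1$ over $F$ is a tuple $\Phi=(\Phi_0,\dots,\Phi_N)$ of forms of degree $d$ in $\x=(x_0,\dots,x_N)$. It is {\em nonsingular} if its only zero in $\bar F^{N+1}$ is $\0$. Every nonconstant endomorphism $\varphi$ of $\PP^N_F$ is induced by a nonsingular homogeneous map, unique up to a scalar, which is called a {\em model} for $\varphi$. A change of coordinates replaces $\Phi$ by a conjugate $\Gamma^{-1}\circ\Phi\circ\Gamma$ with $\Gamma\in\GL_{N+1}(F)$.

The resultant $\Res(\Phi)$ is a polynomial with integer coefficients in the coefficients of $\Phi$. It is homogeneous of degree $(N+1)d^N$, and over any field it is nonzero exactly when $\Phi$ is nonsingular (\cite{vanderWaerden}, \S82, or \cite{Jouanolou}). For nonsingular $\Phi$, these properties give the well-known formula
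\begin{equation}\label{ResConj}
\Res(\Gamma^{-1}\circ\Phi\circ\Gamma)=\det(\Gamma)^{d^N(d-1)}\,\Res(\Phi).
\end{equation}
Indeed, the left side is a nowhere vanishing regular function of $\Gamma\in\GL_{N+1}(\bar F)$. Since $\det$ is irreducible, it has the form $c\det(\Gamma)^e$, and evaluating at scalar matrices determines $c$ and $e$.

We use B\'ezout's theorem (\cite{Fulton}, \S8.2 and \S8.4) in the case where there are no solutions at infinity:
\begin{quote}
{\em Consider $n$ polynomials of degree $d$ in $n$ variables over an algebraically closed field, whose homogeneous parts of degree $d$ have no common zero other than $\0$. Then the polynomials have at most $d^n$ common zeros. They have exactly $d^n$ if their Jacobian determinant is nonzero at each common zero.}
\end{quote}

\subsection{Absolute values and reduction}\label{ReductionSect}

Let $\KK$ be a field with a non-archimedean absolute value and valuation ring $\KK^\circ$, and put $\|\x\|=\max_i|x_i|$. A homogeneous map $\Psi$ of degree $d$ has {\em nonsingular reduction} if its coefficients lie in $\KK^\circ$ and it remains nonsingular over the residue field. In that case
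\begin{equation}\label{GoodNorm}
|\Res(\Psi)|=1 \qquad\text{and}\qquad \|\Psi(\x)\|=\|\x\|^d \quad\text{for all }\x\in\KK^{N+1}.
\end{equation}
The first identity holds because the resultant commutes with reduction. For the second, scale a nonzero $\x$ so that $\|\x\|=1$; then $\x$ has nonzero reduction, and hence so does $\Psi(\x)$.

An endomorphism of $\PP^N_\KK$ has {\em good reduction over $\KK$} if in some coordinates it extends to $\PP^N_{\KK^\circ}$. Every invertible sheaf on $\PP^N_{\KK^\circ}$ is a power of $\Ocal(1)$, so for a nonconstant endomorphism this means that in some coordinates it has a model with nonsingular reduction.

Now let $K=k(C)$. Fix an algebraic closure $\Kbar$, and let $\kbar$ be the algebraic closure of $k$ in $\Kbar$. Let $M$ be the set of all absolute values $|\cdot|_w$ on $\Kbar$ which extend $|\cdot|_v=e^{-\ord_v(\cdot)}$ for some place $v$ of $K$. The $K$-automorphisms of $\Kbar$ permute the extensions of each $|\cdot|_v$ transitively (\cite{EnglerPrestel}, \S3.2). The completeness of $C$ enters only through the identity
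\begin{equation}\label{Constants}
\kbar=\{a\in\Kbar \,\mid\, |a|_w\leq1\text{ for all }w\in M\}.
\end{equation}
To verify it, note that each $|\cdot|_w$ is trivial on $k$, hence on $\kbar$. Conversely, if $a$ belongs to the right side, then so do its conjugates over $K$. The coefficients of its minimal polynomial therefore have no poles on $C$, so they are algebraic over $k$, and so is $a$.

\begin{lem}\label{LocalModels}
Let $\varphi:\PP^N_K\to\PP^N_K$ be a morphism with a model $\Phi$ over $\Kbar$ of degree $d\geq1$. Assume that for each place $v$, it has good reduction over some non-archimedean field extending $(K,|\cdot|_v)$. Then for each $w\in M$ there is an algebraically closed non-archimedean field $\KK_w$ extending $(\Kbar,|\cdot|_w)$ over which
\begin{equation*}
\Phi=c_w\,\Gamma_w^{-1}\circ\Psi_w\circ\Gamma_w,
\end{equation*}
where $c_w\in\KK_w^\times$, $\Gamma_w\in\GL_{N+1}(\KK_w)$, and $\Psi_w$ has nonsingular reduction. If $d\geq2$, we may take $c_w=1$.
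\end{lem}

\begin{proof}
Let $\KK_w$ be an algebraic closure of the field given for the place below $w$, with an extension of its absolute value. By the transitivity just recalled, some $K$-embedding of $\Kbar$ into $\KK_w$ induces $|\cdot|_w$. The displayed equation then restates good reduction. If $d\geq2$, replacing $\Gamma_w$ by $a\Gamma_w$ with $a^{d-1}=c_w$ absorbs the scalar.
\end{proof}

Potential good reduction everywhere is the special case of the hypothesis in which the given fields are finite over $K$.

\subsection{The easy direction of Theorem~\ref{MainTheorem}}\label{EasySect}

Suppose that, in some coordinates over a finite extension $K'/K$, the morphism $\varphi$ comes from an endomorphism of $\PP^N_{k'}$, where $k'\subset K'$ is algebraic over $k$. The valuation ring $\Ocal_{v'}$ of any place $v'$ of $K'$ contains $k'$, so base change extends $\varphi$ to $\PP^N_{\Ocal_{v'}}$. Thus isotrivial morphisms have potential good reduction everywhere.

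\subsection{Constant maps and automorphisms}\label{LowDegreeSect}

A constant morphism is isotrivial, as one sees by moving its image to $(1:0:\dots:0)$.

Let $\varphi$ be an automorphism with potential good reduction everywhere. Choose a model $\Phi\in\GL_{N+1}(\Kbar)$, scaled to have $1$ as an eigenvalue, and apply Lemma~\ref{LocalModels}. By \eqref{GoodNorm}, the eigenvalues of $\Psi_w$ have absolute value one. So all eigenvalues of $\Phi$ have the same absolute value $|c_w|_w$, which must equal $1$. By \eqref{Constants} they lie in $\kbar$. The Jordan form of $\Phi$ therefore has entries in $\kbar$, and $\varphi$ is isotrivial.

\section{The Proof of Theorem~\ref{MainTheorem}}\label{ProofSect}

\subsection{A spanning criterion}

The following proposition is purely algebraic, and it requires no separability assumption on $\Phi$.

\begin{prop}\label{SpanProp}
Let $\Phi$ be a nonsingular homogeneous map of degree $d\geq2$ over $\Kbar$, and put $G(\x)=\Phi(\x)-\x$. Let $S$ be a $\kbar$-linear subspace of $\Kbar^{N+1}$ such that $\Phi(S)\subseteq S$ and $G^{-1}(S)\subseteq S$. Then $S$ spans $\Kbar^{N+1}$ over $\Kbar$.
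\end{prop}

\begin{proof}
Let $W$ be the $\Kbar$-span of $S$, and let $r=\dim W$. Since $S$ contains the $\kbar$-span of a basis of $W$ and $\kbar$ is infinite, $S$ is Zariski-dense in $W$. In particular $\Phi(W)\subseteq W$.

Let $J$ be the Jacobian determinant of $G:\Kbar^{N+1}\to\Kbar^{N+1}$. As $d\geq2$, we have $J(\0)=\pm1$. Hence $Z=\{\x\in W\mid J(\x)=0\}$ is empty or has dimension less than $r$, and $G(Z)$ is not dense in $W$. Choose $\s\in S\setminus G(Z)$.

Every solution $\x\in\Kbar^{N+1}$ of $G(\x)=\s$ lies in $S\subseteq W$ by hypothesis, and lies outside $Z$ by the choice of $\s$. So $J$ is nonzero at each solution, and B\'ezout's theorem in $\Kbar^{N+1}$ shows that there are exactly $d^{N+1}$ solutions. On the other hand, $\Phi$ restricts to a nonsingular homogeneous map $W\to W$ of degree $d$, so B\'ezout's theorem in $W$ shows that there are at most $d^r$. Therefore $r=N+1$.
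\end{proof}

{\em Remark.} The choice $\s=\0$ would not always do. The only fixed vectors of $\Phi(x_0,x_1)=(x_0^2+x_1^2,\,x_0x_1)$ are $(0,0)$ and $(1,0)$, and they do not span the plane.

\subsection{Completion of the proof}

After \S\ref{EasySect} and \S\ref{LowDegreeSect}, it remains to prove isotriviality when $d\geq2$. As in \cite{PST}, \S4.3, we allow good reduction to be attained over extensions that are not finite.

\begin{thm}\label{StrongThm}
Let $\varphi:\PP^N_K\to\PP^N_K$ be a morphism with a model $\Phi$ of degree $d\geq2$. Assume that for each place $v$ of $K$, it has good reduction over some non-archimedean field extending $(K,|\cdot|_v)$. Then $\varphi$ is isotrivial.
\end{thm}

\begin{proof}
For each $w\in M$ write $\Phi=\Gamma_w^{-1}\circ\Psi_w\circ\Gamma_w$ as in Lemma~\ref{LocalModels}, and define an ultrametric norm on $\Kbar^{N+1}$ by $\|\x\|_w=\|\Gamma_w(\x)\|$. By \eqref{GoodNorm} we have $\|\Phi(\x)\|_w=\|\x\|_w^d$. The set
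\begin{equation*}
S=\{\x\in\Kbar^{N+1}\,\mid\,\|\x\|_w\leq1\text{ for all }w\in M\}
\end{equation*}
is thus a $\kbar$-linear subspace with $\Phi(S)\subseteq S$. If $\x\notin S$, then $\|\x\|_w>1$ for some $w$. For this $w$ we have $\|\Phi(\x)\|_w>\|\x\|_w$, so $\|\Phi(\x)-\x\|_w=\|\Phi(\x)\|_w>1$, and $\Phi(\x)-\x\notin S$. Proposition~\ref{SpanProp} now applies, and gives a matrix $B\in\GL_{N+1}(\Kbar)$ whose columns lie in $S$.

Put $\Theta=B^{-1}\circ\Phi\circ B$ and $A_w=\Gamma_wB$, so that $\Theta=A_w^{-1}\circ\Psi_w\circ A_w$. The entries of $A_w$ lie in $\KK_w^\circ$ by the definition of $S$. Hence \eqref{ResConj} and \eqref{GoodNorm} give
\begin{equation*}
|\Res(\Theta)|_w=|\det(A_w)|_w^{d^N(d-1)}\leq1 \qquad\text{for all }w\in M.
\end{equation*}
By \eqref{Constants}, the nonzero element $\Res(\Theta)$ belongs to $\kbar$, and so all of these inequalities are equalities. Therefore $A_w\in\GL_{N+1}(\KK_w^\circ)$, and $\Theta=A_w^{-1}\circ\Psi_w\circ A_w$ has coefficients in $\KK_w^\circ$ for every $w$. By \eqref{Constants} again, $\Theta$ has coefficients in $\kbar$. Since the entries of $B$ generate a finite extension of $K$, the morphism $\varphi$ is isotrivial.
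\end{proof}

This finishes the proof of Theorem~\ref{MainTheorem}.

\medskip

{\em Remark.} Of the curve $C$ we used only that a rational function without poles is algebraic over $k$. This is true on a normal complete $k$-variety of any dimension. So Theorems~\ref{MainTheorem} and~\ref{StrongThm} hold, with the same proofs, over the function field of such a variety, the places being its prime divisors.

\end{document}
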